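\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title[Best constants for multiple operator integrals]{Best constants for multiple operator integrals of divided differences: all exponents and all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p,p_1,\ldots,p_n<\infty$ satisfy $p^{-1}=\sum_l p_l^{-1}$. By a theorem of Potapov, Skripka and Sukochev, the multiple operator integral of the divided difference $f^{[n]}$ maps $\cS_{p_1}\times\ldots\times\cS_{p_n}$ to $\cS_p$ with norm at most $K\|f^{(n)}\|_\infty/n!$. We show that the best constant $K$ lies between $W$ and $C^nW$, where $C$ is absolute and
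\[
W=\max_{0\le v\le n}\prod_{j\neq v}\frac{1}{|\sin\pi(\sigma_j-\sigma_v)|},\qquad \sigma_j=\frac1{p_1}+\ldots+\frac1{p_j}.
\]
This gives the order of $K$ on the whole range of exponents, together with its growth in $n$. Caspers and Reimann had obtained the order for equal exponents and fixed $n$. As an application, the corresponding constant for the operator norm on $N\times N$ matrices is $(1+\frac{\log N}{n})^n$, up to a factor exponential in $n$. The proof rests on a dyadic formula for divided differences and a two-weight square function estimate.
\end{abstract}

\maketitle

\section{Introduction}

We study the constant in the basic estimate of higher order perturbation theory. Let $f\in C^n(\R)$ have a bounded $n$-th derivative and let $f^{[n]}$ be its $n$-th divided difference. Let $\bA=(A_0,\ldots,A_n)$ be self-adjoint operators and let $T^{\bA}_{f^{[n]}}$ be the associated multiple operator integral. Potapov, Skripka and Sukochev \cite{PSS} proved that for $1<p,p_1,\ldots,p_n<\infty$ with $\frac1p=\sum_{l=1}^n\frac1{p_l}$ one has
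\begin{equation}\label{Eqn=PSS}
\|T^{\bA}_{f^{[n]}}(x_1,\ldots,x_n)\|_p\le K\,\frac{\|f^{(n)}\|_\infty}{n!}\prod_{l=1}^n\|x_l\|_{p_l},
\end{equation}
with $K$ independent of $f$ and $\bA$. This estimate is the key to their solution of Koplienko's conjecture on higher order spectral shift functions. It also underlies the differentiability theory of operator functions in Schatten classes, see \cite{ST}. Write $K(p_1,\ldots,p_n)$ for the least admissible constant.

\vspace{0.3cm}

\noindent{\bf Problem 1.} How large is $K(p_1,\ldots,p_n)$, as a function of the exponents and of the order $n$?

\vspace{0.3cm}

For $n=1$ the estimate \eqref{Eqn=PSS} is the operator Lipschitz theorem of Potapov and Sukochev \cite{PS}. Caspers, Montgomery-Smith, Potapov and Sukochev \cite{CMPS} showed that $K(p)$ is of order $pp'$, where $p'=p/(p-1)$. For $n=2$ the estimate fails at $p=1$ by \cite{CLPST}, so the constant must also blow up in higher order.

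The search for optimal bounds when $n\ge2$ was taken up by Caspers and Reimann. In \cite{CR1} they bounded $K(p_1,p_2)$ explicitly and placed $K(2p,2p)$ between multiples of $p'p^2$ and $p'p^4$. In \cite{CR2} they obtained upper bounds in every order, and proved that for fixed $n$ the constant $K(np,\ldots,np)$ is of exact order $p'p^n$. This solves Problem 1 along one curve in the $n$-dimensional range of exponents. To our knowledge no two-sided estimate on the whole range was known for $n\geq 2$, and the growth in $n$ had not been determined.

\vspace{0.3cm}

Our main result answers both parts of the problem. Set $\sigma_0=0$, $\sigma_j=\sum_{l=1}^j\frac1{p_l}$ and
\[
W(p_1,\ldots,p_n)=\max_{0\le v\le n}\ \prod_{j\in\{0,\ldots,n\}\setminus\{v\}}\frac{1}{|\sin\pi(\sigma_j-\sigma_v)|}.
\]

\begin{thm}\label{Thm=Main}
There is an absolute constant $C$ such that for all $n\ge1$ and all $1<p_1,\ldots,p_n<\infty$ with $\sum_l\frac1{p_l}<1$,
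\[
W(p_1,\ldots,p_n)\le K(p_1,\ldots,p_n)\le C^n\,W(p_1,\ldots,p_n).
\]
\end{thm}

For fixed $n$ this describes the blow-up of $K$ near every face of the simplex of exponents. The answer depends on the order in which the exponents are listed. For example, let $q\to\infty$ and $\frac1r=\frac12-\frac1q$. Then $K(q,q,r)$ is of order $q^2$, whereas $K(q,r,q)$ is only of order $q$.

For equal exponents the theorem gives
\[
c^n\,p'p^n\le K(np,\ldots,np)\le C^n\,p'p^n
\]
with absolute constants $c,C>0$. The same order holds for the derivative $\frac{d^n}{dt^n}f(A+tV)$, see Theorem \ref{Thm=Equal}. Because the bound is uniform in $n$, it also yields the joint dependence on the order and the matrix size in the operator norm, see Theorem \ref{Thm=Dimension}.

We outline the proof. We write $f^{[n]}$ as an integral of products of resolvents centred at a real point $s$. We then sort the variables according to the side of $s$ on which they lie, as Caspers, Sukochev and Zanin \cite{CSZ} do at $s=0$ for the generalized absolute value function. In each term that contributes, two of the operators $x_l$ cross the point $s$, and each crossing yields a square function. The other operators are absorbed one at a time by a randomized inequality of Stein type, in the spirit of \cite{Bourgain}, \cite{DLMV}. This gives the correct bound unless the two crossing operators both have very large exponents and are far apart in the product. In that case we use a two-weight estimate, Proposition \ref{Prop=TwoWeight}, in which only one of the two large exponents is paid for.

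\vspace{0.3cm}

\noindent{\it Structure.} Section \ref{Sect=Prelim} fixes notation and reduces the problem to matrices. Section \ref{Sect=Formula} contains the formula for divided differences. Section \ref{Sect=Estimates} proves the square function estimates. Theorem \ref{Thm=Main} is proved in Section \ref{Sect=Main}, and Section \ref{Sect=Consequences} gives the applications.

\section{Preliminaries}\label{Sect=Prelim}

The letters $C,c$ denote positive absolute constants that may change from line to line. We put $\lr{\theta}=\dist(\theta,\mathbb Z)$, so that $2\lr\theta\le|\sin\pi\theta|\le\pi\lr\theta$. For $\psi:\R\to\mathbb C$ we put $\|\psi\|_{BV}=\sup|\psi|+\operatorname{Var}\psi$.

\subsection{Schatten classes, Schur multipliers and martingales}
The norm of the Schatten class $\cS_q$ is $\|\cdot\|_q$. We often write $q=1/\theta$, where $\theta=0$ stands for the operator norm.

Fix a Hermitian matrix $A$. For $J\subseteq\R$ let $P_J=\chi_J(A)$, and let $P_t=P_{\{t\}}$. The Schur multiplier with symbol $m$ is $x\mapsto\sum_{t,t'}m(t,t')P_txP_{t'}$. Let $\gamma(m)$ be the infimum of $\sup\|\Phi\|\sup\|\Psi\|$ over all representations $m(t,t')=(\Phi(t),\Psi(t'))$ as an inner product in a Hilbert space. The multiplier has norm at most $\gamma(m)$ on every $\cS_q$. If $m=\sum_Rm_R$, where $m_R$ is supported in $R\times R$ and the sets $R$ are disjoint, then $\gamma(m)\le\sup_R\gamma(m_R)$.

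By \emph{nested partitions} we mean partitions $\cP_0,\ldots,\cP_L$ of $\R$ into intervals such that $\cP_{l-1}$ refines $\cP_l$. The maps $\cE_lx=\sum_{J\in\cP_l}P_JxP_J$ are trace preserving conditional expectations onto increasing algebras $\mathcal M_l$. We write $d_l=\cE_l-\cE_{l-1}$ for $1\le l\le L$.

We use the following known results.
\begin{itemize}
\item[(F1)] For $0<\theta<1$, the Riesz projection $\mathsf P$ onto the non-negative frequencies has norm at most $C/\lr\theta$ on $L_{1/\theta}(\mathbb T;\cS_{1/\theta})$, see \cite{Ran98}.
\item[(F2)] For $0\le\theta<1$ and $b\ge0$ there is $\hat b$ with $\cE_lb\le\hat b$ for all $l$ and $\|\hat b\|_{1/\theta}\le C(1-\theta)^{-2}\|b\|_{1/\theta}$. This is Junge's Doob inequality \cite{Junge}, see also \cite{JX}.
\item[(F3)] $K(p)\le Cpp'$, see \cite{CMPS}.
\end{itemize}

\subsection{Divided differences}
For distinct nodes, $f^{[n]}(t)=\sum_jf(t_j)/\prod_{i\ne j}(t_j-t_i)$. For $f\in C^n(\R)$ this extends to a continuous symmetric function on $\R^{n+1}$. By the Hermite--Genocchi formula,
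\begin{equation}\label{Eqn=HG}
n!\,f^{[n]}(t)=\int f^{(n)}\Big(\sum_j\lambda_jt_j\Big)\,d\lambda,
\end{equation}
where $d\lambda$ is the uniform probability measure on the simplex $\{\lambda_j\ge0,\ \sum_j\lambda_j=1\}$.

\subsection{Multiple operator integrals and reduction to one matrix}
If the $A_j$ have finite spectra, then
\[
T^{\bA}_\phi(x_1,\ldots,x_n)=\sum_{t}\phi(t_0,\ldots,t_n)\,\chi_{\{t_0\}}(A_0)\,x_1\,\chi_{\{t_1\}}(A_1)\cdots x_n\,\chi_{\{t_n\}}(A_n).
\]
For general self-adjoint operators on a separable Hilbert space we use the construction of \cite{CLS}. There $T^{\bA}_\phi$ is defined on $\cS_2\times\ldots\times\cS_2$ and depends weak-$\ast$ continuously on the bounded Borel function $\phi$. The inequality \eqref{Eqn=PSS} is required for $x_l$ of finite rank and extends by density.

Put $p_0=p'$ and $\theta_j=1/p_j$, so that $\theta_0+\ldots+\theta_n=1$. For one Hermitian matrix $A$ define
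\[
\Lambda_f(x_0,\ldots,x_n)=n!\sum_tf^{[n]}(t)\Tr(x_0P_{t_0}x_1P_{t_1}\cdots x_nP_{t_n}).
\]

\begin{lem}\label{Lem=Reduction}
$K(p_1,\ldots,p_n)$ is the least $K$ such that
\[
|\Lambda_f(x_0,\ldots,x_n)|\le K\|f^{(n)}\|_\infty\prod_{j=0}^n\|x_j\|_{p_j}
\]
for all $f$ and all matrices $A=A^*,x_0,\ldots,x_n$. In particular it is invariant under cyclic permutations of $(p_0,\ldots,p_n)$.
\end{lem}

\begin{proof}
By duality, \eqref{Eqn=PSS} is an estimate for $\Tr(x_0T^{\bA}_{f^{[n]}}(x_1,\ldots,x_n))$ with all $x_j$ of finite rank. Replace $A_j$ by $h_m(A_j)$, where $h_m$ takes finitely many values and $h_m(t)\to t$ for all $t$. This amounts to composing the symbol with $h_m$ in each variable, so the trace converges by weak-$\ast$ continuity. We may therefore assume that the spectra are finite.

As in \cite[Proposition 2.3]{CSZ}, pass to $A=\sum_jE_{j,j}\otimes A_j$ and replace $x_j$ by $E_{j-1,j}\otimes x_j$, with indices modulo $n+1$. Here $E_{i,j}$ are matrix units. The new $x_j$ are supported on a finite-dimensional $A$-invariant subspace, and we restrict to it. The last assertion follows from the symmetry of $f^{[n]}$.
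\end{proof}

It helps to view $\sigma_0,\ldots,\sigma_n$ as points of the circle $\R/\mathbb Z$. The point $\sigma_j$ carries the variable $t_j$. The arc from $\sigma_{j-1}$ to $\sigma_j$ has length $\theta_j$ and carries $x_j$, again with indices modulo $n+1$. The quantity $W$ is invariant under rotations and reflections of this picture.

\section{A dyadic formula for divided differences}\label{Sect=Formula}

\subsection{Products of resolvents}
The next lemma is a Fourier form of the B-spline representation of divided differences. Compare \cite{CS} and the formula for sections of the simplex in \cite{Webb}.

\begin{lem}\label{Lem=Formula}
If $t_0,\ldots,t_n$ are not all equal, then
\[
n!\,f^{[n]}(t)=\frac n{2\pi}\int_{\min t}^{\max t}f^{(n)}(s)\int_\R\prod_{j=0}^n\frac1{1+i\xi(t_j-s)}\,d\xi\,ds,
\]
and the double integral converges absolutely.
\end{lem}

\begin{proof}
An affine change of variables reduces the integral to the case $\min t=0$, $\max t=1$. There the product is dominated by $(1+\xi^2s^2)^{-1/2}(1+\xi^2(1-s)^2)^{-1/2}$. The integral of this function in $\xi$ is at most $\pi(s(1-s))^{-1/2}$, which is integrable in $s$. So the right side converges absolutely and is continuous in $t$, and we may assume that the nodes are distinct.

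For $s\ne t_0,\ldots,t_n$ the residue theorem gives
\[
\frac1{2\pi}\int_\R\prod_j\frac1{1+i\xi(t_j-s)}\,d\xi=\sum_{j:\,t_j>s}\frac{(t_j-s)^{n-1}}{\prod_{i\neq j}(t_j-t_i)}.
\]
This is the $n$-th divided difference of $(\,\cdot-s)_+^{n-1}$. On $[\min t,\max t]$ the function $f$ differs from $\frac1{(n-1)!}\int_{\min t}^{\max t}f^{(n)}(s)(\,\cdot-s)_+^{n-1}ds$ by a polynomial of degree less than $n$. The formula follows.
\end{proof}

\subsection{Good intervals}
We discretize the integral with the random grids and good intervals of \cite{NTV}, in the form used in \cite{Hytonen}. For $\lambda\in[1,2)$ and $\omega\in\{0,1\}^{\mathbb Z}$, let $\cD_k$ consist of the intervals
\[
\lambda\Big([2^ki,2^k(i+1))+\sum_{l<k}2^l\omega_l\Big),\qquad i\in\mathbb Z.
\]
We call $\cD=\bigcup_k\cD_k$ a \emph{grid}. An interval $Q\in\cD$ has centre $c_Q$, left and right halves $Q^-,Q^+$, and $r$-th ancestor $Q^{(r)}$. Fix $r_0$ with $\sum_{r\ge r_0}4\cdot2^{-r/8}\le\frac12$. Call $Q$ \emph{good} if
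\[
\dist(Q,\partial Q^{(r)})\ge2^{7r/8}|Q|\qquad\text{for all }r\ge r_0.
\]

\begin{lem}\label{Lem=Sampling}
For every Borel function $H\ge0$,
\[
\int_0^\infty\!\!\int_\R H(s,\ell)\,\frac{ds\,d\ell}{\ell^2}\le2\sup_{\cD}\sum_{Q\in\cD\ \mathrm{good}}H(c_Q,|Q|).
\]
\end{lem}

\begin{proof}
Choose the $\omega_l$ independently and uniformly. The position of the $i$-th interval of $\cD_k$ depends on $(\omega_l)_{l<k}$, while its goodness depends on $(\omega_l)_{l\ge k}$. Its place inside its $r$-th ancestor is uniformly distributed. Hence the $r$-th condition fails with probability at most $4\cdot2^{-r/8}$, and the interval is good with probability at least $\frac12$. With $\ell=\lambda2^k$ we obtain
\[
\mathbb E\sum_{Q\in\cD_k\ \mathrm{good}}H(c_Q,\ell)\ge\frac1{2\ell}\int_\R H(s,\ell)\,ds.
\]
Sum over $k$ and integrate over $[1,2)$ against $d\lambda/\lambda$.
\end{proof}

Fix a sign $\kappa=\pm1$ and put
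\[
\varphi_Q(t)=\frac1{1+i\kappa(t-c_Q)/|Q|},\qquad\psi_Q^-=\varphi_Q\,\chi_{(-\infty,c_Q)},\qquad\psi_Q^+=\varphi_Q\,\chi_{[c_Q,\infty)}.
\]
Square roots are taken with the principal branch. We have $|\varphi_Q(t)|\le\min(1,|Q|/|t-c_Q|)$ and $|Q||\varphi_Q'|=|\varphi_Q|^2$. Consequently, for every interval $I$,
\begin{equation}\label{Eqn=BV}
\|\psi_Q^\pm\chi_I\|_{BV}\le\frac{C}{1+\dist(I,Q)/|Q|}.
\end{equation}

Two properties of a good interval $Q$ will be used.
\begin{itemize}
\item[(G1)] If $t<c_Q\le t'$, then there is exactly one $r\ge0$ such that $(t,t')\in R^-\times R^+$ for $R=Q^{(r)}$.
\item[(G2)] If $r>r_0$, then the half of $Q^{(r)}$ that does not contain $Q$ is at distance at least $2^{7(r-1)/8}|Q|$ from $Q$.
\end{itemize}
For (G1), the ancestors of $Q$ exhaust $\R$, so there is a smallest $R\in\cD$ containing $t$ and $t'$. It has $c_Q$ in its interior and therefore contains $Q$. Property (G2) is goodness applied to $Q^{(r-1)}$.

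\section{Square function estimates}\label{Sect=Estimates}

In this section we fix a Hermitian matrix $A$, a sign $\kappa$, a grid $\cD$ and a finite set $\cG\subset\cD$ of good intervals. For a finite family of matrices $y_\zeta$ and $0<\theta<1$ put
\[
[y_\zeta]_\theta=\Big(\mathbb E\Big\|\sum_\zeta\epsilon_\zeta y_\zeta\Big\|_{1/\theta}^{1/\theta}\Big)^{\theta},
\]
where the $\epsilon_\zeta$ are independent and uniformly distributed on $\mathbb T$.

\subsection{Functions of bounded variation}

\begin{lem}\label{Lem=Absorb}
Let $\theta,\theta',\theta''>0$.
\begin{enumerate}
\item If $\theta+\theta'<1$, then
\[
[y_\zeta\,x\,\psi_\zeta(A)]_{\theta+\theta'}\le\frac{C}{\lr{\theta+\theta'}}\,[y_\zeta]_\theta\,\|x\|_{1/\theta'}\max_\zeta\|\psi_\zeta\|_{BV}.
\]
The same bound holds for $[\psi_\zeta(A)\,x\,y_\zeta]_{\theta+\theta'}$.
\item If $\theta+\theta'+\theta''=1$, then $\sum_\zeta|\Tr(y_\zeta\,x\,z_\zeta)|\le[y_\zeta]_\theta\|x\|_{1/\theta'}[z_\zeta]_{\theta''}$.
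\item Let $0\le\delta<1$ and $b\ge0$. There is $\hat b\geq0$ with $\|\hat b\|_{1/\delta}\le C(1-\delta)^{-2}\|b\|_{1/\delta}$ such that $\psi(A)\,b\,\psi(A)^*\le\|\psi\|_{BV}^2\,\hat b$ for every $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_1<t_2<\ldots$ be the eigenvalues of $A$ and put $\Pi_k=P_{(-\infty,t_k]}$. Summation by parts gives $\psi(A)=\sum_kc_k\Pi_k$ with $\sum_k|c_k|\le\|\psi\|_{BV}$.

(1) Put $w_\zeta=y_\zeta x$. H\"older's inequality gives $[w_\zeta]_{\theta+\theta'}\le[y_\zeta]_\theta\|x\|_{1/\theta'}$. By convexity and the rotation invariance of the $\epsilon_\zeta$, we may assume that $\psi_\zeta(A)=\Pi_{k(\zeta)}$. Let $D=\sum_kkP_{t_k}$ and
\[
F(z)=\sum_\zeta\epsilon_\zeta z^{k(\zeta)}w_\zeta z^{-D},\qquad z\in\mathbb T.
\]
Then $\mathsf PF(z)=\sum_\zeta\epsilon_\zeta z^{k(\zeta)}w_\zeta\Pi_{k(\zeta)}z^{-D}$. For each $z$, the norms of $F(z)$ and $\mathsf PF(z)$ have the same distributions as those of $\sum\epsilon_\zeta w_\zeta$ and $\sum\epsilon_\zeta w_\zeta\Pi_{k(\zeta)}$. Now apply (F1). The second bound follows by taking adjoints.

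(2) For suitable unimodular $c_\zeta$ the sum equals $\mathbb E\Tr\big((\sum c_\zeta\epsilon_\zeta y_\zeta)\,x\,(\sum\bar\epsilon_\zeta z_\zeta)\big)$. Apply H\"older's inequality.

(3) Consider nested partitions in which $\cP_k$ groups $t_1,\ldots,t_k$ together and separates the other eigenvalues. By (F2), $\Pi_kb\Pi_k\le\cE_kb\le\hat b$. The Cauchy--Schwarz inequality gives $\psi(A)b\psi(A)^*\le(\sum_k|c_k|)\sum_k|c_k|\Pi_kb\Pi_k$.
\end{proof}

\subsection{Martingale transforms}
The next lemma is a variant of Randrianantoanina's theorem on martingale transforms \cite{Ran02}. It is proved in the same way, with Cuculescu's projections \cite{Cuculescu}. Tian \cite{Tian} has recently applied this method to closely related Schur multipliers on trees.

\begin{lem}\label{Lem=Transform}
Let $\cP_0,\ldots,\cP_L$ be nested partitions. For $1\le l\le L$ let $S_l$ be a Schur multiplier whose symbol $m_l$ satisfies $\gamma(m_l)\le1$ and is constant on $I\times J$ for all $I,J\in\cP_{l-1}$. Then $T=\sum_lS_ld_l$ has norm at most $C/\lr\theta$ on $\cS_{1/\theta}$ for $0<\theta<1$.
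\end{lem}

\begin{proof}
The map $T$ is contractive on $\cS_2$, and its transpose has the same form. By Marcinkiewicz interpolation and duality it suffices to prove a weak $(1,1)$ estimate for $x\ge0$. Let $\lambda>0$, $x_l=\cE_lx$, $e_{-1}=1$ and
\[
e_l=e_{l-1}\chi_{[0,\lambda]}(e_{l-1}x_le_{l-1}),\qquad\bar e_l=e_{l-1}-e_l,\qquad a_l=e_lx_le_l,\qquad b_l=\bar e_lx_l\bar e_l.
\]
These elements belong to $\mathcal M_l$. They satisfy
\[
0\le a_l\le\lambda,\qquad e_{l-1}x_le_{l-1}=a_l+b_l,\qquad\lambda\Tr(1-e_L)\le\sum_l\Tr b_l\le\|x\|_1.
\]
For $l\ge1$, the element $e_{l-1}(d_lx)e_{l-1}=a_l-a_{l-1}+b_l$ lies in the range of $d_l$. In particular it is orthogonal to $a_{l-1}$, so
\[
\|a_l-a_{l-1}\|_2^2=\|a_l\|_2^2-\|a_{l-1}\|_2^2+2\Tr(a_{l-1}b_l).
\]
Summing gives $\sum_l\|a_l-a_{l-1}\|_2^2\le3\lambda\|x\|_1$.

Since $S_l$ is an $\mathcal M_{l-1}$-bimodule map, we have $e_LT(x)e_L=e_L(y+z)e_L$, where
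\[
y=\sum_lS_ld_l(a_l-a_{l-1}),\qquad z=\sum_lS_ld_l(b_l).
\]
Here $\|y\|_2^2\le3\lambda\|x\|_1$ and $\|z\|_1\le2\|x\|_1$. Moreover $T(x)-e_LT(x)e_L$ has rank at most $2\|x\|_1/\lambda$. So $T(x)$ has at most $7\|x\|_1/\lambda$ singular values larger than $2\lambda$.
\end{proof}

For $R\in\cD$, an interval $J\in\cD$ with $J\subseteq R$ and $|J|=2^{-j}|R|$ is said to have \emph{depth $j$ in $R$}.

\begin{lem}\label{Lem=Shift}
Let $r\ge0$. For $R\in\cD$ let $\Phi_R$ on $R^-$ and $\Psi_R$ on $R^+$ be Hilbert space valued functions of norm at most $1$. Suppose that for every $j>r$ they oscillate by at most $2^{(r-j)/2}$ on each interval of depth $j$ in $R$. Then the Schur multiplier with symbol
\[
m(t,t')=\sum_R\chi_{R^-}(t)\chi_{R^+}(t')\,(\Phi_R(t),\Psi_R(t'))
\]
has norm at most $C(1+r)/\lr\theta$ on $\cS_{1/\theta}$ for $0<\theta<1$.
\end{lem}

\begin{proof}
Only finitely many $R$ contribute on the spectrum of $A$. Define $m^{(j)}$ by replacing $\Phi_R,\Psi_R$ on each interval of depth $j$ by their values at its left endpoint. Then $m=\sum_{j>r}m_j$, where $m_{r+1}=m^{(r+1)}$ and $m_j=m^{(j)}-m^{(j-1)}$ for $j>r+1$.

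The part of $m_j$ coming from the intervals $R\in\cD_k$ has $\gamma\le C2^{(r-j)/2}$. It is constant on products of intervals of $\cD_{k-j}$. It vanishes unless the two variables lie in the same interval of $\cD_k$ and in different intervals of $\cD_{k-j}$. Split the values of $k$ into residue classes modulo $j$. Lemma \ref{Lem=Transform} applies to each class, with the corresponding $\cD_k$ as nested partitions. So $m_j$ has multiplier norm at most $Cj2^{(r-j)/2}/\lr\theta$. Sum over $j>r$.
\end{proof}

\begin{prop}\label{Prop=Start}
Let $\alpha,\beta\in\{\frac12,1\}$, not both equal to $\frac12$, and let $0<\theta<1$. For both choices of signs, the family indexed by $Q\in\cG$ satisfies
\[
\big[(\psi_Q^\mp)^\alpha(A)\,x\,(\psi_Q^\pm)^\beta(A)\big]_\theta\le\frac C{\lr\theta}\|x\|_{1/\theta}.
\]
\end{prop}

\begin{proof}
By taking adjoints we may assume that the left factor is $\mu_Q=(\psi_Q^-)^\alpha$ and the right factor is $\nu_Q=(\psi_Q^+)^\beta$. We bound the multiplier $\sum_Q\epsilon_Q\mu_Q(t)\nu_Q(t')$ for arbitrary unimodular $\epsilon_Q$. By (G1) it is the sum over $r\ge0$ of
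\begin{equation}\label{Eqn=Level}
\sum_R\chi_{R^-}(t)\chi_{R^+}(t')\sum_{Q\in\cG:\,Q^{(r)}=R}\epsilon_Q\mu_Q(t)\nu_Q(t').
\end{equation}
The functions $\mu_Q,\nu_Q$ are smooth on each interval of depth $r+1$ in $R$. For $r\le r_0$ we treat the $2^r$ positions of $Q$ in $R$ separately and apply Lemma \ref{Lem=Shift} with scalar functions.

Let $r>r_0$ and consider the terms with $Q\subset R^-$. The terms with $Q\subset R^+$ are handled by exchanging the two variables. By (G2), $\nu_Q$ is smooth on $R^+$ and satisfies there
\[
|\nu_Q|+|R||\nu_Q'|\le C\,2^{r-7r(1+\beta)/8}.
\]
Furthermore $|\mu_Q|+|Q||\mu_Q'|\le2|\varphi_Q|^\alpha$ away from $c_Q$, and
\[
\sum_{Q:\,Q^{(r)}=R}|\varphi_Q(t)|^\alpha\le C\sum_{i=1}^{2^r}i^{-\alpha}\le C(1+r)2^{r(1-\alpha)}.
\]
In the space $\mathbb C\oplus L_2(R^+,ds/|R|)$ define
\[
\Phi_R(t)=\sum_{Q\subset R^-}\epsilon_Q\mu_Q(t)\big(\nu_Q(c_R)\oplus|R|\nu_Q'\big),\qquad\Psi_R(t')=1\oplus\chi_{[c_R,t')},
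\]
where the sum is over the intervals under consideration. The inner product of these vectors is $\sum_{Q\subset R^-}\epsilon_Q\mu_Q(t)\nu_Q(t')$.

In all three cases for $(\alpha,\beta)$ we have $2-\alpha-\frac78(1+\beta)\le-\frac14$. Hence $\|\Phi_R\|$ and $2^{-r}|R|\|\Phi_R'\|$ are at most $C(1+r)2^{-r/4}$ on each interval of depth $r+1$. Also $\|\Psi_R\|\le\sqrt2$, and $\Psi_R$ oscillates by at most $2^{-j/2}$ at depth $j$. By Lemma \ref{Lem=Shift}, the multiplier \eqref{Eqn=Level} has norm at most $C(1+r)^22^{-r/4}/\lr\theta$. This is summable in $r$.
\end{proof}

\subsection{A two-weight estimate}
In this subsection we assume that
\begin{equation}\label{Eqn=Range}
0<2\theta\le u\le\tfrac12,\qquad\delta:=1-u-2\theta\ge\tfrac16.
\end{equation}
Then $\lr\theta=\theta$, while $\lr u$, $\lr{u+\theta}$ and $\lr\delta$ are at least $u/3$. The expressions below are quadratic in $x$. The point is that their bounds nevertheless contain only one factor $1/\theta$.

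\begin{lem}\label{Lem=Ito}
For nested partitions, matrices $a,b\ge0$ and any matrix $x$,
\[
\sum_{l=1}^L\Tr\big(\cE_{l-1}(a)\,(d_lx)\,b\,(d_lx)^*\big)\le\frac C{\theta u^2}\|a\|_{1/\delta}\|x\|_{1/\theta}^2\|b\|_{1/u}.
\]
\end{lem}

\begin{proof}
Normalize the three norms to $1$. Let $a_l,b_l,x_l$ be the images of $a,b,x$ under $\cE_l$, and put $I_l=\Tr(a_lx_lb_lx_l^*)$, so that $|I_l|\le1$. In the $l$-th term of the sum we may replace $b$ by $b_l$. Expand $I_l-I_{l-1}$ and discard the terms that contain one martingale difference and otherwise only elements of $\mathcal M_{l-1}$; these vanish. We find that the $l$-th term equals
\[
I_l-I_{l-1}-T_{1,l}-T_{2,l}-T_{3,l}-2\operatorname{Re}T_{4,l},
\]
where
\begin{align*}
T_{1,l}&=\Tr(d_la\,d_lx\,b_l\,x_l^*)=\sum_{R\in\cP_l}\Tr\big(\{d_lx\,P_R\}\,bP_R\;x^*\,\{P_R\,d_la\}\big),\\
T_{2,l}&=\Tr(d_la\,x_{l-1}\,d_lb\,x_l^*)=\sum_{J\in\cP_{l-1}}\Tr\big(\{d_la\,P_J\}\,x\,\{P_J\,d_lb\}\,x^*\big),\\
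T_{3,l}&=\Tr(d_la\,x_{l-1}b_{l-1}\,d_lx^*)=\sum_{J\in\cP_{l-1}}\Tr\big(\{d_la\,P_J\}\,x\;P_Jb\,\{P_J\,d_lx^*\}\big),\\
T_{4,l}&=\Tr(a_{l-1}\,d_lx\,d_lb\,x_{l-1}^*)=\sum_{J\in\cP_{l-1}}\Tr\big(\{d_lb\,P_J\}\,x^*P_J\;a\,\{P_J\,d_lx\}\big).
\end{align*}

Regard each expression in braces as a family indexed by $(l,R)$ or $(l,J)$. For every choice of the $\epsilon_\zeta$, its randomized sum is a transform as in Lemma \ref{Lem=Transform}. So the families built from $a$, $b$ and $x$ satisfy
\[
[\,\cdot\,]_\delta\le C/u,\qquad[\,\cdot\,]_u\le C/u,\qquad[\,\cdot\,]_\theta\le C/\theta,
\]
respectively. In each of the four lines we apply Lemma \ref{Lem=Absorb}(1) once, to join a factor $b$ to a family built from $x$, or a factor $x^*$ to a family built from $b$. This costs $C/\lr{u+\theta}\le C/u$. We then apply Lemma \ref{Lem=Absorb}(2). The result is
\[
\sum_l|T_{i,l}|\le\frac{C}{\theta u^2}\quad(i=1,3,4),\qquad\sum_l|T_{2,l}|\le\frac C{u^3}\le\frac{C}{\theta u^2}.
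\]
The differences $I_l-I_{l-1}$ telescope, which completes the proof.
\end{proof}

\begin{prop}\label{Prop=TwoWeight}
Assume \eqref{Eqn=Range}. For $a,b\ge0$ and both choices of signs,
\[
\sum_{Q\in\cG}\big\|a^{1/2}\psi_Q^\mp(A)\,x\,\psi_Q^\pm(A)\,b^{1/2}\big\|_2^2\le\frac C{\theta u^2}\|a\|_{1/\delta}\|x\|_{1/\theta}^2\|b\|_{1/u}.
\]
\end{prop}

\begin{proof}
We treat the upper signs; the other case is its mirror image. Normalize the three norms to $1$. Take $\hat b$ from Lemma \ref{Lem=Absorb}(3). Since $u\le\frac12$ we have $\|\hat b\|_{1/u}\le C$. Let $\mathsf E_k$ be the conditional expectation associated with $\cD_k$.

Fix $Q\in\cG$ and $r\ge0$, and let $R=Q^{(r)}\in\cD_k$. Put $\mu=\psi_Q^-\chi_{R^-}$ and $\nu=\psi_Q^+\chi_{R^+}$. By \eqref{Eqn=BV} and (G2),
\[
\|\mu\|_{BV}\|\nu\|_{BV}\le C2^{-7r/8}.
\]
Let $\mu^{(j)}$ be obtained from $\mu$ by freezing it at the left endpoints of the intervals of depth $j$ in $R$. Put $\mu_1=\mu^{(1)}$ and $\mu_j=\mu^{(j)}-\mu^{(j-1)}$ for $j\ge2$, so that $\mu=\sum_j\mu_j$. The values $\mu_j(J)$ on the intervals $J$ of depth $j$ satisfy $\sum_J|\mu_j(J)|\le\|\mu\|_{BV}$. For $j\ge r+2$ they also satisfy $|\mu_j(J)|\le2^{r-j}\sup|\mu|$. Hence, by the Cauchy--Schwarz inequality,
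\[
\mu_j(A)^*a\,\mu_j(A)\le\Big(\sum_J|\mu_j(J)|^2\Big)P_R\mathsf E_{k-j}(a)\le C\min(1,2^{r-j})\|\mu\|_{BV}^2\,P_R\mathsf E_{k-j}(a).
\]

Put $Y_{Q,r,j}=a^{1/2}\mu_j(A)\,x\,\nu(A)b^{1/2}$. Since $\mu_j$ and $\nu$ are supported in different halves of $R$, we may replace $x$ here by $z_{k,j}=(\mathsf E_k-\mathsf E_{k-j})x$. Therefore
\[
\|Y_{Q,r,j}\|_2^2\le C2^{-7r/4}\min(1,2^{r-j})\Tr\big(P_R\mathsf E_{k-j}(a)\,z_{k,j}\,\hat b\,z_{k,j}^*\big).
\]
Now fix $r,j$ and sum over $Q$. Each $R$ arises from at most $2^r$ intervals $Q$, and $\sum_{R\in\cD_k}P_R=1$. Split the values of $k$ into residue classes modulo $j$ and apply Lemma \ref{Lem=Ito} to each class. This gives
\[
\sum_{Q\in\cG}\|Y_{Q,r,j}\|_2^2\le\frac C{\theta u^2}\,j\,2^{-3r/4}\min(1,2^{r-j}).
\]
The square roots of the right side are summable over $r\ge0$ and $j\ge1$. By (G1), $\sum_{r,j}Y_{Q,r,j}=a^{1/2}\psi_Q^-(A)x\psi_Q^+(A)b^{1/2}$. Minkowski's inequality completes the proof.
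\end{proof}

\section{Main results}\label{Sect=Main}

\subsection{The upper bound}
We keep the data fixed in Section \ref{Sect=Estimates}.

\begin{prop}\label{Prop=Pattern}
Let $n\ge2$, and let $\tau_0,\ldots,\tau_n\in\{-,+\}$ be not all equal. If $\|x_j\|_{p_j}\le1$ for $0\le j\le n$, then
\[
\Sigma:=\sum_{Q\in\cG}\big|\Tr\big(x_0\psi_Q^{\tau_0}(A)\,x_1\psi_Q^{\tau_1}(A)\cdots x_n\psi_Q^{\tau_n}(A)\big)\big|\le C^n\,W(p_1,\ldots,p_n).
\]
\end{prop}

\begin{proof}
Write $\psi_j=\psi_Q^{\tau_j}(A)$. Going round the circle, the sign changes at least twice. Choose two of the arcs across which it changes. We may rotate the picture by cyclicity of the trace. We may also reflect it by taking adjoints, which replaces $\kappa$ by $-\kappa$. So we may assume that the chosen arcs carry $x_0$ and $x_{k+1}$, where $0\le k<n$, and that
\[
\theta_0\le\theta_{k+1},\qquad u:=\sigma_k\le w:=\sigma_n-\sigma_{k+1}.
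\]
If $k+1=n$, then $w=0$, hence $k=0$ and $n=1$. So $k+2\le n$. It suffices to prove that
\begin{equation}\label{Eqn=Goal}
\Sigma\le C^n\prod_{j=1}^n\lr{\sigma_j}^{-1}.
\end{equation}

\emph{Case 1: $\theta_{k+1}\ge u/2$.} Put
\[
y_Q=\psi_nx_0\psi_0^\alpha,\qquad z_Q=\psi_k^\alpha x_{k+1}\psi_{k+1},
\]
where $\alpha=1$ if $k\ge1$ and $\alpha=\frac12$ if $k=0$. By Proposition \ref{Prop=Start},
\[
[y_Q]_{\theta_0}\le\frac C{\lr{\sigma_n}},\qquad[z_Q]_{\theta_{k+1}}\le\frac C{\lr{\sigma_{k+1}-\sigma_k}}.
\]
If $k\geq1$, multiply $z_Q$ on the left successively by $\psi_{k-1}x_k,\ldots,\psi_1x_2$ and finally by $x_1$. Then, for any $k$, multiply on the right successively by $x_j\psi_j$ for $k+2\le j\le n-1$. Call the result $Z_Q$. The trace in $\Sigma$ is $\Tr(Z_Qx_ny_Q)$. Apply Lemma \ref{Lem=Absorb}(1) at each step and Lemma \ref{Lem=Absorb}(2) at the end. We obtain
\[
\Sigma\le C^n\prod_{j=1}^k\frac1{\lr{\sigma_{k+1}-\sigma_j}}\prod_{j=k+1}^n\frac1{\lr{\sigma_j}}.
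\]
For $1\le j\le k$ we have $u/2\le\sigma_{k+1}-\sigma_j\le1-w\le1-u$. So $\lr{\sigma_{k+1}-\sigma_j}\ge u/2\ge\lr{\sigma_j}/2$, and \eqref{Eqn=Goal} follows.

\emph{Case 2: $\theta_{k+1}<u/2$.} Now $k\ge1$. From $u+w+\theta_0+\theta_{k+1}=1$ we get $u\le\frac12$ and $w\ge\frac13$. For $\theta=\theta_0$ and for $\theta=\theta_{k+1}$ we have $1-u-2\theta\ge w/2\ge\frac16$. So \eqref{Eqn=Range} holds for both.

We cut the circle at the opposite points $s_0=\frac u2$ and $s_1=\frac{u+1}2$. By the preceding inequalities, $\sigma_{k+1}<s_1<\sigma_n$. Choose $1\le i\le k$ and $k+2\le m\le n$ with $\sigma_{i-1}\le s_0<\sigma_i$ and $\sigma_{m-1}\le s_1<\sigma_m$. By polar decomposition write $x_i=x_i'x_i''$, where $x_i'$ and $x_i''$ lie in the unit balls of $\cS_{1/(s_0-\sigma_{i-1})}$ and $\cS_{1/(\sigma_i-s_0)}$. Factor $x_m=x_m'x_m''$ at $s_1$ in the same way. The trace in $\Sigma$ is then $\Tr(Y_QZ_Q)$, with
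\begin{align*}
Y_Q&=(x_m''\psi_m\cdots\psi_{n-1}x_n)\;\psi_nx_0\psi_0\;(x_1\psi_1\cdots\psi_{i-1}x_i'),\\
Z_Q&=(x_i''\psi_i\cdots\psi_{k-1}x_k)\;\psi_kx_{k+1}\psi_{k+1}\;(x_{k+2}\psi_{k+2}\cdots\psi_{m-1}x_m').
\end{align*}
A bracket that contains no $\psi_j$ consists of its primed factor alone.

Let $L_Q$ and $R_Q$ be the left and right brackets in $Y_Q$. We dominate $L_Q^*L_Q$ by a matrix independent of $Q$. Start from $|x_m''|^2$, and alternately apply Lemma \ref{Lem=Absorb}(3) and conjugate by the next $x_j$. When $\psi_j$ is reached, the current majorant is measured in $\cS_{1/\delta_j}$ with $\delta_j=2(\sigma_j-s_1)$. Here $1-\delta_j=2\lr{\sigma_j-s_0}$. We obtain $a$ with
\[
L_Q^*L_Q\le a,\qquad\|a\|_{1/(1-u-2\theta_0)}\le C^n\prod_{j=m}^{n-1}\lr{\sigma_j-s_0}^{-2}.
\]
The same procedure applies to $R_QR_Q^*$, starting from $x_i'x_i'^*$. This time all the parameters $2(s_0-\sigma_j)$ are at most $\frac12$. We obtain $b$ with $R_QR_Q^*\le b$ and $\|b\|_{1/u}\le C^n$. Proposition \ref{Prop=TwoWeight} now gives
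\[
\sum_Q\|Y_Q\|_2^2\le\frac{C^n}{\theta_0u^2}\prod_{j=m}^{n-1}\lr{\sigma_j-s_0}^{-2}.
\]
The same argument applied to $Z_Q^*$ gives
\[
\sum_Q\|Z_Q\|_2^2\le\frac{C^n}{\theta_{k+1}u^2}\prod_{j=k+2}^{m-1}\lr{\sigma_j-s_0}^{-2}.
\]
By the Cauchy--Schwarz inequality and $\theta_0\le\theta_{k+1}$,
\[
\Sigma\le\frac{C^n}{\theta_0u^2}\prod_{j=k+2}^{n-1}\lr{\sigma_j-s_0}^{-1}.
\]
Finally, $\lr{\sigma_n}\le\theta_0$, $\lr{\sigma_k}\le u$ and $\lr{\sigma_{k+1}}\le\frac32u$. For $j\ge k+2$ we have $\lr{\sigma_j-s_0}\ge u/2$, and hence $\lr{\sigma_j}\le2\lr{\sigma_j-s_0}$. The factors with $j<k$ in \eqref{Eqn=Goal} are at least $1$. This proves \eqref{Eqn=Goal}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{Thm=Main}]
For $n=1$ this is (F3). Let $n\ge2$. We use Lemma \ref{Lem=Reduction}, with $\|f^{(n)}\|_\infty\le1$ and $\|x_j\|_{p_j}\le1$.

The tuples with $t_0=\ldots=t_n$ contribute $\Tr(f^{(n)}(A)\cE(x_0)\cdots\cE(x_n))$ to $\Lambda_f$, where $\cE x=\sum_tP_txP_t$. This has modulus at most $1$.

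To the other tuples we apply Lemma \ref{Lem=Formula}. Let $\chi_s^-$ and $\chi_s^+$ be the indicator functions of $(-\infty,s)$ and $[s,\infty)$. The indicator of the condition $\min t<s\le\max t$ equals $\sum_\tau\prod_j\chi_s^{\tau_j}(t_j)$, where $\tau$ runs over the non-constant sign patterns. Substitute $\xi=\kappa/\ell$ with $\kappa=\pm1$ and $\ell>0$. Then
\[
|\Lambda_f|\le1+\frac n{2\pi}\sum_{\kappa,\tau}\int_0^\infty\!\!\int_\R\Big|\Tr\Big(\prod_{j=0}^nx_j\,\frac{\chi_s^{\tau_j}(A)}{1+i\kappa(A-s)/\ell}\Big)\Big|\,\frac{ds\,d\ell}{\ell^2},
\]
with the factors in increasing order of $j$. By Lemma \ref{Lem=Sampling} and Proposition \ref{Prop=Pattern}, each integral is at most $2C^nW$. There are fewer than $2^{n+2}$ integrals, and $W\ge1$.
\end{proof}

\subsection{The lower bound}
Let $\Delta$ be the triangular truncation that keeps the entries $(k,l)$ with $l\le k$. Define its iterate and the analogous expression on the circle by
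\begin{align*}
\Delta_n(x_1,\ldots,x_n)&=\Delta(\cdots\Delta(\Delta(x_1)x_2)\cdots x_n),\\
\mathsf P_n(h_1,\ldots,h_n)&=\mathsf P(\cdots\mathsf P(\mathsf P(h_1)h_2)\cdots h_n).
\end{align*}
The idea of recovering triangular truncations from lacunary spectra goes back to Davies \cite{Davies}. It is also the source of the lower bounds of Caspers and Reimann, see \cite{CR1}.

\begin{lem}\label{Lem=Lacunary}
Let $f\in C^n(\R)$ satisfy $0\le f^{(n)}\le1$, $f^{(n)}(-\infty)=0$ and $f^{(n)}(+\infty)=1$. Let $A_0=\operatorname{diag}(\rho^{2k+1})_{k=1}^N$ and $A_1=\ldots=A_n=\operatorname{diag}(-\rho^{2k})_{k=1}^N$. Then $n!\,T^{\bA}_{f^{[n]}}\to\Delta_n$ as $\rho\to\infty$.
\end{lem}

\begin{proof}
Take $t_0=\rho^{2k_0+1}$ and $t_j=-\rho^{2k_j}$ for $j\ge1$, and let $\lambda$ lie in the interior of the simplex. Then $\sum_j\lambda_jt_j$ tends to $+\infty$ if all $k_j\le k_0$, and to $-\infty$ otherwise. By \eqref{Eqn=HG}, $n!f^{[n]}(t)$ tends to the indicator of $\{k_1,\ldots,k_n\le k_0\}$. This is the symbol of $\Delta_n$.
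\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Thm=Main}]
Write $K=K(p_1,\ldots,p_n)$. By the cyclic invariance in Lemma \ref{Lem=Reduction}, it suffices to show that $K\ge\prod_{j=1}^n(\sin\pi\sigma_j)^{-1}$. By Lemma \ref{Lem=Lacunary}, the map $\Delta_n:\cS_{p_1}\times\ldots\times\cS_{p_n}\to\cS_p$ has norm at most $K$ in every dimension.

We pass to the circle by the usual Toeplitz argument. For trigonometric polynomials $h_0,\ldots,h_n$ put $x_j=(\hat h_j(k-l))_{k,l=1}^N$. Then $\|x_j\|_q\le N^{1/q}\|h_j\|_q$, by interpolation between $q=1$ and $q=\infty$. Moreover, as $N\to\infty$,
\[
\Tr(x_0\Delta_n(x_1,\ldots,x_n))=N\int_{\mathbb T}h_0\,\mathsf P_n(h_1,\ldots,h_n)+O(1).
\]
By duality and density,
\begin{equation}\label{Eqn=Riesz}
\|\mathsf P_n(h_1,\ldots,h_n)\|_p\le K\prod_{j=1}^n\|h_j\|_{p_j},\qquad h_j\in L_{p_j}(\mathbb T).
\end{equation}

We test \eqref{Eqn=Riesz} on power singularities, as Gohberg and Krupnik \cite{GK} did for a single projection. For $0\le s<1$ let
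\[
F_s(z)=(1-z)^{-s},\qquad G_s=F_s-\cos(\pi s)(\overline{F_s}-1).
\]
Then $\mathsf PG_s=F_s$ and $|G_s|\le4|F_s|$. On the two sides of $z=1$, the quotient $F_s/\overline{F_s}$ tends to $e^{\pm i\pi s}$. So $|G_s/F_s|\to\sin\pi s$ as $z\to1$, uniformly for $s$ in compact subsets of $(0,1)$.

For $0<\lambda<1$ put $h_j=G_{\lambda\sigma_j}/F_{\lambda\sigma_{j-1}}$ and $I_\lambda=\int_{\mathbb T}|1-z|^{-\lambda}$. By induction, $\mathsf P_n(h_1,\ldots,h_n)=F_{\lambda\sigma_n}$, and this function has $L_p$-norm $I_\lambda^{1/p}$. Further,
\[
|h_j|^{p_j}=|1-z|^{-\lambda}\,|G_{\lambda\sigma_j}/F_{\lambda\sigma_j}|^{p_j}.
\]
As $\lambda\uparrow1$, the probability densities $|1-z|^{-\lambda}/I_\lambda$ concentrate at $z=1$. Hence $I_\lambda^{-1/p_j}\|h_j\|_{p_j}\to\sin\pi\sigma_j$. Now \eqref{Eqn=Riesz} gives $1\le K\prod_j\sin\pi\sigma_j$.
\end{proof}

\section{Consequences of Theorem \ref{Thm=Main}: derivatives and matrix size}\label{Sect=Consequences}

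Let $D_n(p)$ be the least constant such that
\[
\Big\|\frac{d^n}{dt^n}f(A+tV)\Big|_{t=0}\Big\|_p\le D_n(p)\,\|f^{(n)}\|_\infty\|V\|_{np}^n
\]
for all $f\in C^n(\R)$ and all Hermitian matrices $A,V$ of any size.

\begin{thm}\label{Thm=Equal}
There are absolute constants $c,C>0$ such that for all $n\ge1$ and $1<p<\infty$,
\[
c^n\,p'p^n\le D_n(p)\le K(np,\ldots,np)\le C^n\,p'p^n.
\]
\end{thm}

\begin{proof}
Here $\sigma_j=j/(np)$. Take $v=0$ in the definition of $W$. Since $\sin\pi\sigma_j\le\pi/p$ for $j<n$ and $\sin\pi\sigma_n\le2\pi/(pp')$, we get $W\ge c^np'p^n$.

For the upper bound use $\sin\pi\theta\ge2\theta(1-\theta)$. For a given $v$, the numbers $m=|j-v|$ run through $1,\ldots,v$ and $1,\ldots,n-v$. Therefore
\[
\prod_{j\ne v}\frac1{|\sin\pi(\sigma_j-\sigma_v)|}\le\frac{(np)^n}{v!\,(n-v)!}\;p'\prod_{m=1}^{n-1}\Big(1-\frac mn\Big)^{-2}\le(2ep)^n\,p'e^{2n}.
\]
By Theorem \ref{Thm=Main}, $K(np,\ldots,np)$ has the stated order.

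The derivative equals $n!\,T^{(A,\ldots,A)}_{f^{[n]}}(V,\ldots,V)$, see \cite{ST}. So $D_n(p)\le K(np,\ldots,np)$. Conversely, let $A_j$ be Hermitian matrices and let $\|x_l\|_{np}=1$. Put $A=\sum_jE_{j,j}\otimes A_j$ and $V=z+z^*$, where $z=\sum_{l=1}^nE_{l-1,l}\otimes x_l$. Then $\|V\|_{np}\le2n^{1/(np)}\le4$. The $(0,n)$ block of $T^{(A,\ldots,A)}_{f^{[n]}}(V,\ldots,V)$ is $T^{\bA}_{f^{[n]}}(x_1,\ldots,x_n)$. Hence $K(np,\ldots,np)\le4^nD_n(p)$.
\end{proof}

Next let $K_{n,N}$ be the least constant in \eqref{Eqn=PSS} when all operators are $N\times N$ matrices and all norms are operator norms.

\begin{thm}\label{Thm=Dimension}
There are absolute constants $c,C>0$ such that for all $n,N\ge1$,
\[
c^n\Big(1+\frac{\log N}n\Big)^n\le K_{n,N}\le C^n\Big(1+\frac{\log N}n\Big)^n.
\]
\end{thm}

\begin{proof}
Let $p=2+\frac{\log N}n$, so that $p'\le2$ and $N^{1/p}\le e^n$. Comparing Schatten norms with the operator norm gives $K_{n,N}\le N^{1/p}K(np,\ldots,np)$. The upper bound follows from Theorem \ref{Thm=Equal}.

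By Lemma \ref{Lem=Lacunary}, $K_{n,N}$ is at least the norm of $\Delta_n$ on $N\times N$ matrices. Let $M=\lfloor N^{1/n}\rfloor$. By \cite{KP} there is an $M\times M$ contraction $h$ with
\[
\|\Delta(h)\|_\infty\ge c(1+\log M)\ge c'\Big(1+\frac{\log N}n\Big).
\]
Order $\{1,\ldots,M\}^n$ lexicographically, with the last coordinate the most significant. Let $x_j$ act as $h$ in the $j$-th tensor factor and as the identity in the others. Induction on $j$ gives $\Delta_j(x_1,\ldots,x_j)=\Delta(h)^{\otimes j}\otimes1$. So $K_{n,N}\ge\|\Delta(h)\|_\infty^n$.
\end{proof}

In particular, once $n\ge\log N$, the operator norm estimate holds with a constant $C^n$ that does not depend on the size of the matrices.

\begin{rmk}
Exponential growth in $n$ occurs for every choice of exponents. Put $z_j=e^{2\pi i\sigma_j}$. Then $W=2^n\max_v\prod_{j\ne v}|z_v-z_j|^{-1}$. The $n$-th divided difference of $z^n$ at these nodes is $\sum_vz_v^n/\prod_{j\neq v}(z_v-z_j)=1$. Hence
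\[
K(p_1,\ldots,p_n)\ge W(p_1,\ldots,p_n)\ge\frac{2^n}{n+1}.
\]
Theorem \ref{Thm=Main} does not identify the base of the exponential. We do not know whether $K/W$ is subexponential in $n$.
\end{rmk}

\end{document}
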